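\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathrm R}
\newcommand{\rH}{\mathrm H}
\newcommand{\F}{\mathrm F}
\newcommand{\V}{\mathrm V}
\newcommand{\ms}{\mathscr}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\et}{\text{\rm \'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
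\DeclareMathOperator{\cone}{Cone}

\begin{document}

\title[Representability of flat cohomology]{Representability of flat cohomology via Frobenius and Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bragg and Olsson that, for a projective morphism $f\colon X\to S$ in characteristic $p$ and a commutative finite flat group scheme $\bG$ over $X$, the fppf sheaves $\R^nf_*\bG$ are generically representable by affine group schemes of finite type. We factor multiplication by $p$ on $\R f_*\bG$ and describe the cone of each factor using coherent cohomology. No derived algebraic geometry, higher stacks, or alterations are needed. The argument also extends the theorem to proper morphisms.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{pg}
Let $f\colon X\to S$ be a proper morphism in characteristic $p$ and let $\bG$ be a commutative finite flat group scheme over $X$. This article concerns the fppf sheaves $\R^nf_*\bG$ associated to the presheaves
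\[
    T\mapsto \rH^n(X\times_ST,\bG).
\]
The groups $\balpha_p$ and $\mathbf Z/p$ are kernels of isogenies of $\bG_a$, so their cohomology is governed by that of $\ms O_X$. A general $\bG$ presents two difficulties. The group $\bmu_p$ does not embed in a vector group, and the simple constituents of the fibers of $\bG$ can change from one point of $X$ to another. Bragg and Olsson \cite{BO} overcame both and proved that $\R^nf_*\bG$ is generically representable when $f$ is projective. Our aim is to prove their theorem by a short classical argument.
\end{pg}

\begin{pg}{\bf Statements of results.}
The theorem in question is the following.
\end{pg}

\begin{thm}[Generic representability {\cite[Theorem 1.4]{BO}}]\label{T:main}
Let $S$ be a reduced noetherian $\mathbf F_p$-scheme, $f\colon X\to S$ a projective morphism, and $\bG$ a commutative finite flat group scheme over $X$. Fix $n\geq 0$. Then, over some dense open subscheme of $S$, the sheaf $\R^nf_*\bG$ is represented by a flat affine group scheme of finite type.
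\end{thm}

Projectivity enters our proof only in the choice of one flat cover. Making that choice locally gives a strengthening anticipated in \cite[Remark 1.12]{BO}.

\begin{thm}\label{T:proper}
Theorem \ref{T:main} holds for every proper morphism of schemes $f\colon X\to S$.
\end{thm}

\begin{cor}
If $f\colon X\to\Spec k$ is a proper scheme over a field of characteristic $p$ and $\bG$ is a commutative finite flat group scheme over $X$, then every $\R^nf_*\bG$ is an affine group scheme of finite type over $k$.
\end{cor}
\begin{proof}
Take $S=\Spec k$ in \ref{T:proper}.
\end{proof}

\begin{pg}{\bf Methods of proof.}
The essential case is when $p^r\bG=0$ for some $r$. Then $\R f_*\bG$ is a direct summand of the cone of $p^r$ acting on it. Since $p=\V\circ\F$, it is enough to control the cones of Frobenius and Verschiebung. This observation takes the place of a filtration of $\bG$.

The cone of $\F$ is built from Frobenius kernels $\bB[\F]$ of smooth affine group schemes $\bB$, such as $\bmu_p=\bG_m[\F]$. The cone of $\V$ is built from Cartier duals of such kernels, and these have resolutions by vector groups. So only $\bB[\F]$ remains. Its cohomology on $X_A$, for an algebra $A$ over the base, is the relative cohomology of $\bB$ along the absolute Frobenius of $X_A$. That map is the composite of two others, which we treat separately.
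\begin{enumerate}
\item \emph{The relative Frobenius of $X/S$.} It is a nilpotent immersion followed by a finite flat radicial cover. Flat descent expresses its relative cohomology through that of nilpotent thickenings, and hence through coherent cohomology.
\item \emph{The Frobenius of $A$.} After sheafification it can be replaced by reduction modulo the ideal $\{a\in A:a^p=0\}$. The truncated exponential makes sense on this ideal. It identifies the relative cohomology, as a functor to sets, with a power of $\balpha_p$.
\end{enumerate}
\end{pg}

\begin{pg}{\bf Relation with prior work.}
The proof in \cite[\S\S3--9]{BO} first shows that the cohomology of a height $1$ group scheme is left Kan extended from smooth algebras, generalizing an argument of Bhatt and Lurie. It then uses the cotangent complex and higher algebraic stacks to treat smooth $f$ and simple $\bG$. The general case is reduced to this one by induction on dimension, using animated rings, formal completions, derived blowups, flattening, and alterations. None of these steps is used here. Apart from foundational results on schemes and their cohomology, our inputs are the classical facts recalled in \ref{P:FV}--\ref{P:etale}.

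Gardner and Madapusi \cite[\S7]{GM} adapt the height $1$ argument of \cite{BO} to almost perfect complexes, and Mondal and Olsson \cite{MO} recover its description of flat cohomology from prismatic $F$-gauges. Madapusi and Mondal \cite{MM} use $F$-gauges to prove a representability theorem for smooth proper morphisms over $p$-adic bases. That theorem, like \cite[Theorem 1.10]{BO}, is a statement over the whole base under additional hypotheses. We do not address statements of that kind.

The work closest to ours is the sequel \cite{BO2} by Bragg and Olsson. For $X$ smooth and proper over a perfect field and $\bG$ of height $1$, \cite[Theorem 1.3]{BO2} gives a long exact sequence of the same shape as our \eqref{E:les}. Its finite terms are identified there by means of the Kan extension theorem of \cite{BO}; the direct computation \ref{L:exp} plays that role here. Its other terms are shown to be representable in \cite[2.3 and 2.16]{BO2}, by descent along the relative Frobenius and a filtration by powers of the ideal of the diagonal. Our proof of \ref{P:Psi} is that argument, run with the Frobenius of an ambient projective space so that $X$ may be singular. Lemma \ref{L:factor} is a variant of the four-term sequence \cite[(2.11.3)]{BO2}.

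Several other ideas are old. Pullback along Frobenius was used to study height $1$ group schemes by Artin and Milne \cite{AM}. The functors in \ref{L:exp} are variants of those of Artin and Mazur \cite{AMaz}. The truncated exponential is a standard tool for restricted Lie algebras, and the induction in \ref{L:exp} is the usual one over small extensions in deformation theory. Section \ref{S:proper} borrows the \v Cech--Alexander technique from crystalline cohomology \cite{Crystals}.
\end{pg}

\begin{pg}{\bf Organization of the article.}
Section \ref{S:prelim} collects the standard results that we use. Section \ref{S:frob} treats Frobenius kernels, and section \ref{S:generic} deduces \ref{T:main}. Section \ref{S:proper} contains the extra step for \ref{T:proper} and is not needed for \ref{T:main}.
\end{pg}

\begin{pg}{\bf Conventions.}
Schemes are over $\mathbf F_p$ and group schemes are commutative. Unless we say otherwise, sheaves are abelian sheaves on the big fppf site and cohomology is fppf cohomology.

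A reduced noetherian scheme has a dense open subscheme which is a disjoint union of integral affine schemes. We may therefore assume throughout that $S=\Spec R$ for a noetherian domain $R$. To \emph{shrink} $S$ is to invert a nonzero element of $R$. We view sheaves on $S$ as functors on $R$-algebras, and write $Y_A$ for the base change of an $S$-scheme $Y$ to an $R$-algebra $A$. The morphism $f\colon X\to S$ is always proper.
\end{pg}

\section{Group schemes and generically affine sheaves}\label{S:prelim}

In this section we state the results that we cite and isolate the class of sheaves appearing in \ref{T:main}.

\begin{pg}\label{P:FV}{\bf Frobenius and Verschiebung.}
For a group scheme $\bG$ over $X$ let $\F\colon\bG\to\bG^{(p)}$ be its Frobenius relative to $X$, with kernel $\bG[\F]$. If $\bB$ is smooth, then $\F\colon\bB\to\bB^{(p)}$ is finite locally free and surjective, so $\bB[\F]$ is finite locally free.

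Cartier duality $\bG\mapsto\bG^\vee$ preserves short exact sequences of finite locally free group schemes. For such a $\bG$, the dual of the Frobenius of $\bG^\vee$ is the Verschiebung $\V\colon\bG^{(p)}\to\bG$, and $\V\circ\F=p$ \cite[$\mathrm{VII}_A$, 4.3]{SGA3}. By a theorem of Deligne, $\bG$ is killed by its order \cite[\S1]{TO}.
\end{pg}

\begin{pg}\label{P:res}{\bf Two resolutions.}
Let $\bH$ be a finite locally free group scheme over $X$.
\begin{enumerate}
\item[(i)] (B\'egueri \cite[2.2.1]{Beg}.) There is an exact sequence $0\to\bH\to\bB^0\to\bB^1\to0$ with $\bB^0$ and $\bB^1$ smooth and affine over $X$. One takes for $\bB^0$ the Weil restriction of $\bG_m$ along $\bH^\vee\to X$.
\item[(ii)] (Artin--Milne \cite[\S\S1--2]{AM}.) If $\bH$ is killed by $\F$, there is an exact sequence $0\to\bH^\vee\to\mathbf V^0\to\mathbf V^1\to0$ in which $\mathbf V^0$ and $\mathbf V^1$ are the additive groups of vector bundles on $X$. This expresses the fact that the coordinate ring of $\bH^\vee$ is the restricted enveloping algebra $\Sym(\mathrm{Lie}\,\bH)/(x^p-x^{[p]})$.
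\end{enumerate}
\end{pg}

\begin{pg}\label{P:etale}{\bf \'Etale cohomology.}
\begin{enumerate}
\item[(i)] The fppf and \'etale cohomology of a smooth group scheme agree \cite[11.7]{Brauer}. This cohomology turns cofiltered limits of quasi-compact separated schemes with affine transition maps into colimits \cite[VII, \S5]{SGA4}.
\item[(ii)] If $\bG$ is finite \'etale over $X$, then its higher direct images on the small \'etale site of $S$ are constructible and commute with arbitrary base change \cite[XIV, 1.1 and XII, 5.1]{SGA4}. After shrinking $S$, the $n$th of them is therefore a finite \'etale group scheme. By base change and (i), this group scheme represents the fppf sheaf $\R^nf_*\bG$.
\end{enumerate}
\end{pg}

\begin{defn}
A sheaf on $S$ is \emph{generically affine} if, after shrinking $S$, it is represented by a flat affine group scheme of finite type. A presheaf is generically affine if its sheafification is. A complex of sheaves is generically affine if each of its cohomology sheaves is; the shrinking may depend on the degree.
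\end{defn}

\begin{lem}\label{L:serre}
Kernels and cokernels of maps between generically affine sheaves are generically affine. So are extensions and direct summands of such sheaves.
\end{lem}
\begin{proof}
Let $u\colon P\to Q$ be a homomorphism of flat affine $R$-group schemes of finite type, and let $K$ be the fraction field of $R$. Over $K$ the kernel $N$, image $I$, and cokernel $C$ of $u$ are affine of finite type, and in each of the sequences
\[
    N\to P_K\to I,\qquad I\to Q_K\to C
\]
the second map is faithfully flat and the first is its kernel \cite[$\mathrm{VI}_A$, 5.4 and $\mathrm{VI}_B$, 11.17]{SGA3}. After shrinking $S$, these spread out to sequences of flat affine group schemes of finite type with the same properties, still factoring $u$ \cite[8.8.2, 8.10.5, 11.2.6]{EGA}. They are then short exact sequences of fppf sheaves, which gives the first claim.

An extension of $Q$ by $P$ is a $P$-torsor over $Q$. By descent it is a scheme which is affine, flat, and of finite type over $Q$. A direct summand is the kernel of an idempotent.
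\end{proof}

\begin{rem}\label{R:serre}
It follows that a term of a long exact sequence is generically affine if the two terms on each side of it are. In particular, if two vertices of a distinguished triangle are generically affine, so is the third. Likewise, if all terms on one page of a first quadrant spectral sequence are generically affine, then so is the abutment. Since sheafification is exact, these statements apply to exact sequences and spectral sequences of presheaves.
\end{rem}

\begin{lem}\label{L:coh}
Let $\ms M$ be a coherent sheaf on a proper $S$-scheme $Y$. After shrinking $S$, all the $R$-modules $\rH^n(Y,\ms M)$ are finite free and
\[
    \rH^n(Y,\ms M\otimes_RN)=\rH^n(Y,\ms M)\otimes_RN
\]
for every $R$-module $N$. In particular $A\mapsto\rH^n(Y_A,\ms M_A)$ is generically affine.
\end{lem}
\begin{proof}
Shrink $S$ so that $\ms M$ is flat over $R$ and its finitely many nonzero cohomology modules are free. The alternating \v Cech complex of a finite affine cover is then a bounded complex of flat modules with flat cohomology. Hence its cohomology commutes with $\otimes_RN$.
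\end{proof}

\section{Cohomology of Frobenius kernels}\label{S:frob}

In this section $\bB$ is a smooth affine group scheme over $X$ with Lie algebra $\ms L$. We prove the following.

\begin{thm}\label{T:frob}
If $f$ is projective, then $\R f_*(\bB[\F])$ is generically affine.
\end{thm}

\begin{pg}\label{P:rel}{\bf Relative cohomology.}
Fix an injective resolution $\bB\to\ms I^\bullet$ on the big fppf site of $X$. For any morphism $Z\to Y$ of $X$-schemes put
\[
    \rH^n(Y,Z):=\rH^{n-1}\bigl(\cone(\ms I^\bullet(Y)\to\ms I^\bullet(Z))\bigr).
\]
These groups are functorial in the arrow $Z\to Y$ and vanish when it is an isomorphism. They have the following properties.
\begin{enumerate}
\item[(a)] A composite $Z_1\to Z_2\to Y$ gives a long exact sequence
\[
    \cdots\to\rH^n(Y,Z_2)\to\rH^n(Y,Z_1)\to\rH^n(Z_2,Z_1)\to\cdots.
\]
\item[(b)] They turn cofiltered limits of arrows of quasi-compact separated schemes with affine transition maps into colimits. This follows from \ref{P:etale}(i) and the five lemma.
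\item[(c)] Let $U\to Z$ and $W\to Y$ be fppf covers with \v Cech nerves $U_\bullet$ and $W_\bullet$, and let $U\to W$ be a morphism over $Z\to Y$. Since injective sheaves have no higher \v Cech cohomology, there is a first quadrant spectral sequence
\[
    E_1^{q,m}=\rH^m(W_q,U_q)\implies\rH^{q+m}(Y,Z).
\]
\item[(d)] Let $Z\subset Y$ be defined by a nilpotent ideal $\ms J$, and identify the small \'etale sites of $Y$ and $Z$. Let $\bB(\ms J)$ be the kernel of $\bB|_{Y_\et}\to\bB|_{Z_\et}$. Then, functorially in the pair,
\[
    \rH^n(Y,Z)=\rH^n(Y_\et,\bB(\ms J)).
\]
Indeed, this map of sheaves is surjective because $\bB$ is smooth, and by \ref{P:etale}(i) the restrictions of $\ms I^\bullet$ to $Y_\et$ and $Z_\et$ are injective resolutions of its source and target. If $\ms J^2=0$, then $\bB(\ms J)=\ms L|_Z\otimes\ms J$ is quasi-coherent.
\end{enumerate}
\end{pg}

\begin{pg}{\bf Factoring Frobenius.}
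For an $X$-scheme $Y$, let $\widetilde Y$ be the same scheme with structure map composed with the absolute Frobenius $\F_X$. Then $\F_Y\colon\widetilde Y\to Y$ is a morphism over $X$. For a sheaf $\ms F$ on $X$ set $\ms F^{(p)}(Y)=\ms F(\widetilde Y)$. Pullback along $\F_Y$ gives a natural map $\ms F\to\ms F^{(p)}$, which for $\ms F=\bB$ is the map $\F$ of \ref{P:FV}. The functor $\ms F\mapsto\ms F^{(p)}$ is restriction to the object $\widetilde X$ of the big site, so it is exact and preserves injectives. Thus $\ms I^\bullet\to\ms I^{\bullet(p)}$ is a map of injective resolutions extending the surjection $\F\colon\bB\to\bB^{(p)}$, and
\begin{equation}\label{E:kernel}
    \rH^n(Y,\bB[\F])=\rH^n(Y,\widetilde Y).
\end{equation}

For an $S$-scheme $Y$ write $Y'=Y\times_{S,\F_S}S$. For an $R$-algebra $A$, let $A^\sigma$ be the ring $A$ with structure map $r\mapsto r^p$, so that $\F_A\colon A\to A^\sigma$ is a map of $R$-algebras. The absolute Frobenius of $X_A$ factors as
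\[
    \widetilde X_A\xrightarrow{\ \F_{X/S}\times1\ }X'_A=X_{A^\sigma}\xrightarrow{\ 1\times\F_A\ }X_A.
\]
Here $\widetilde X$ and $X'$ each carry a map to $X$, which determines the coefficients, and a map to $S$, which is used for base change. For $\widetilde X$ these are $\F_X$ and $f$, and for $X'$ they are the two projections. The relative Frobenius $\F_{X/S}\colon\widetilde X\to X'$ respects both. Set
\[
    \Phi^n(A):=\rH^n(X_A,X_{A^\sigma}),\qquad\Psi^n(A):=\rH^n(X'_A,\widetilde X_A).
\]
By \eqref{E:kernel} and \ref{P:rel}(a) there is a long exact sequence, natural in $A$,
\begin{equation}\label{E:les}
    \cdots\to\Phi^n(A)\to\rH^n(X_A,\bB[\F])\to\Psi^n(A)\to\Phi^{n+1}(A)\to\cdots.
\end{equation}
We show that all the $\Psi^n$ and $\Phi^n$ are generically affine, beginning with $\Psi^n$.
\end{pg}

\begin{lem}\label{L:thick}
Let $Y$ be an $X$-scheme equipped with a proper morphism to $S$, not necessarily the one induced by $f$. Let $Z\subset Y$ be defined by a nilpotent ideal $\ms J$. Then $A\mapsto\rH^n(Y_A,Z_A)$ is generically affine for every $n$.
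\end{lem}
\begin{proof}
By \ref{P:rel}(a), \ref{R:serre}, and induction on the order of nilpotence, we may assume $\ms J^2=0$. Shrink $S$ so that $Z$ is flat over it. The ideal of $Z_A$ in $Y_A$ is then $\ms J_A$, so $\rH^n(Y_A,Z_A)=\rH^n(Z_A,(\ms L|_Z\otimes\ms J)_A)$ by \ref{P:rel}(d). Now apply \ref{L:coh}.
\end{proof}

\begin{prop}\label{P:Psi}
If $f$ is projective, then every $\Psi^n$ is generically affine.
\end{prop}
\begin{proof}
Embed $X$ in $P=\mathbf P^N_S$. The map $\F_{P/S}\colon P\to P'$ raises the coordinates to the $p$th power, so it is a finite flat universal homeomorphism. Let $W\subset P$ be the preimage of $X'\subset P'$. Then $W\to X'$ is again a finite flat universal homeomorphism, and $\F_{X/S}$ factors as
\[
    \widetilde X\hookrightarrow W\to X'.
\]
Let $W_\bullet$ be the \v Cech nerve of $W\to X'$. Each $W_q$ is proper over $S$. The diagonal map $\widetilde X\to W_q$ is a closed immersion, and it is bijective because both schemes map bijectively to $X'$. Its ideal is therefore nilpotent. Applying \ref{P:rel}(c) with the trivial cover of $\widetilde X_A$ gives a spectral sequence, natural in $A$,
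\[
    E_1^{q,m}=\rH^m(W_{q,A},\widetilde X_A)\implies\Psi^{q+m}(A).
\]
We conclude by \ref{L:thick} and \ref{R:serre}.
\end{proof}

\begin{pg}{\bf The truncated exponential.}
We turn to $\Phi^n$. Let $\Spec C$ be an affine $X$-scheme and write $\bB_C=\Spec\Lambda$. Convolution makes $\Hom_C(\Lambda,C)$ a commutative $C$-algebra, whose unit $1$ is the identity section. Inside this algebra, $\bB(C)$ is the multiplicative group of algebra homomorphisms, and $\ms L_C$ is the module of derivations at the identity. For $a\in C$ with $a^p=0$ and $x\in\ms L_C$ put
\[
    \exp_a(x):=\sum_{k=0}^{p-1}\frac{a^kx^k}{k!}.
\]
For $u,v\in\Lambda$ we have the Leibniz rule $x^k(uv)=\sum_i\binom ki x^i(u)x^{k-i}(v)$. Together with $a^p=0$, it shows that $\exp_a(x)$ is an algebra homomorphism. In the same way the binomial theorem gives $\exp_a(x+y)=\exp_a(x)\exp_a(y)$. We obtain a group homomorphism
\[
    \exp_a\colon\ms L_C\to\ker\bigl(\bB(C)\to\bB(C/aC)\bigr),
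\]
functorial in $(C,a)$. It need not be additive in $a$. However, if $j\in C$ satisfies $aj=j^2=0$, then
\begin{equation}\label{E:exp}
    \exp_{a+j}(x)=\exp_a(x)+jx=\exp_a(x)\,(1+jx).
\end{equation}
The factor $1+jx$ is the image of $x\otimes j$ under the square-zero identification in \ref{P:rel}(d).
\end{pg}

\begin{lem}\label{L:exp}
Shrink $S$ so that $X$ is flat over it and the conclusion of \ref{L:coh} holds for $\ms L$. Let $r_n$ be the rank of $\rH^n(X,\ms L)$. Let $A$ be an $R$-algebra and $I\subset A$ a nilpotent ideal with $a^p=0$ for all $a\in I$. Then for every $n$ there is a bijection of sets
\[
    \theta\colon I^{\oplus r_n}\to\rH^n(X_A,X_{A/I}),
\]
functorial in $(A,I)$.
\end{lem}
\begin{proof}
Write $M^n(A,I)$ for the target. By \ref{P:rel}(d) it is the $n$th cohomology group of the \'etale sheaf $\bB(I\ms O_{X_A})$. Each $a\in I$ gives a homomorphism of \'etale sheaves $\exp_a\colon\ms L_A\to\bB(I\ms O_{X_A})$, and hence a map
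\[
    e_a\colon\rH^n(X,\ms L)\to\rH^n(X_A,\ms L_A)\to M^n(A,I).
\]
Fix a basis $\xi_1,\dots,\xi_{r_n}$ of $\rH^n(X,\ms L)$ and define
\[
    \theta(a_1,\dots,a_{r_n}):=\sum_i e_{a_i}(\xi_i).
\]
This is functorial in $(A,I)$.

We prove that $\theta$ is bijective, for all $n$ at once, by induction on an integer $m$ with $I^m=0$. For $m=1$ both sides are zero. For $m\geq2$ put $J=I^{m-1}$, so that $IJ=J^2=0$. Since $\bB$ is smooth, we have an exact sequence of \'etale sheaves
\[
    0\to\ms L_A\otimes J\ms O_{X_A}\to\bB(I\ms O_{X_A})\to\bB(I\ms O_{X_{A/J}})\to0.
\]
By flatness and \ref{L:coh}, the $n$th cohomology of the first term is $\rH^n(X,\ms L)\otimes_RJ$, which our basis identifies with $J^{\oplus r_n}$.

By induction, every element of $M^n(A/J,I/J)$ has the form $\theta(\bar a)$. It lifts to the element $\theta(a)$ of $M^n(A,I)$, where $a\in I^{\oplus r_n}$ is any lift of $\bar a$. This holds in every degree, so all connecting maps vanish and the sequences
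\[
    0\to J^{\oplus r_n}\to M^n(A,I)\to M^n(A/J,I/J)\to0
\]
are exact. By \eqref{E:exp} we have $\theta(a+j)=\theta(a)+j$ for $a\in I^{\oplus r_n}$ and $j\in J^{\oplus r_n}$. Thus $\theta$ is equivariant for free actions of $J^{\oplus r_n}$, and by induction it is bijective on the sets of orbits. It is therefore bijective.
\end{proof}

\begin{prop}\label{P:Phi}
After shrinking $S$ as in \ref{L:exp}, the sheafification of $\Phi^n$ is a finite locally free group scheme of order $p^{r_n}$.
\end{prop}
\begin{proof}
Let $\overline A\subset A^\sigma$ be the image of $\F_A$, so that $\overline A\simeq A/\balpha_p(A)$. By \ref{P:rel}(a) there is a long exact sequence
\[
    \cdots\to N^{n-1}(A)\to\Phi_0^n(A)\to\Phi^n(A)\to N^n(A)\to\cdots,
\]
where $\Phi_0^n(A)=\rH^n(X_A,X_{\overline A})$ and $N^n(A)=\rH^n(X_{\overline A},X_{A^\sigma})$. By \ref{P:rel}(b) these functors commute with filtered colimits of $R$-algebras.

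If $A$ is finitely generated over $R$, then the ideal $\balpha_p(A)$ is nilpotent, and \ref{L:exp} gives a natural bijection $\balpha_p(A)^{\oplus r_n}\simeq\Phi_0^n(A)$. Passing to filtered colimits extends it to all $A$. So the group-valued functor $\Phi_0^n$ is represented by the scheme
\[
    \Spec R[t_1,\dots,t_{r_n}]/(t_1^p,\dots,t_{r_n}^p).
\]

It remains to show that every $N^n$ sheafifies to zero. Given $A$, set
\[
    A_\infty:=A[t_a:a\in A]/(t_a^p-a:a\in A).
\]
Every element of $A$ is a $p$th power in $A_\infty$. Hence the map of pairs
\[
    (\overline A\subset A^\sigma)\to(\overline{A_\infty}\subset A_\infty^\sigma)
\]
factors through the pair $(A^\sigma\subset A^\sigma)$, whose relative cohomology is zero. So $N^n(A)\to N^n(A_\infty)$ is the zero map. Since $A_\infty$ is a filtered union of finite free, faithfully flat $A$-algebras, each element of $N^n(A)$ vanishes over one of them.
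\end{proof}

\begin{proof}[Proof of \ref{T:frob}]
Apply \ref{R:serre} to \eqref{E:les}, using \ref{P:Psi} and \ref{P:Phi}.
\end{proof}

\section{Generic representability for finite flat group schemes}\label{S:generic}

In this section we pass from Frobenius kernels to arbitrary coefficients.

\begin{lem}\label{L:factor}
Let $\bH$ be a finite locally free group scheme over $X$. There are smooth affine group schemes $\bB^0,\bB^1$ and exact sequences of finite locally free group schemes
\[
    0\to\bH\xrightarrow{\,i\,}\bE\to\bB^1[\F]\to0,\qquad
    0\to\bB^0[\F]\to\bE\xrightarrow{\,q\,}\bH^{(p)}\to0
\]
such that $q\circ i$ is the Frobenius of $\bH$.
\end{lem}
\begin{proof}
By \ref{P:res}(i), $\bH$ is the kernel of a surjection $\pi\colon\bB^0\to\bB^1$ of smooth affine group schemes. Let $\bE\subset\bB^0$ be the kernel of $\F\circ\pi=\pi^{(p)}\circ\F$. Both $\pi$ and the Frobenius of $\bB^0$ are surjective, so these two expressions give the two sequences, with $q$ induced by the Frobenius of $\bB^0$. The first sequence makes $\bE$ an $\bH$-torsor over $\bB^1[\F]$, so $\bE$ is finite locally free.
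\end{proof}

\begin{proof}[Proof of \ref{T:main}]
Let $\ms T$ be the class of bounded complexes $K$ of sheaves on $X$ such that $\R f_*K$ is generically affine. By \ref{L:serre} and \ref{R:serre} it is closed under shifts, cones, and direct summands in the derived category. If $\bB$ is smooth and affine, then $\ms T$ contains $\bB[\F]$ by \ref{T:frob}. It also contains $\bB[\F]^\vee$, by \ref{P:res}(ii) and \ref{L:coh}.

Apply \ref{L:factor} to $\bG$ and to $\bG^\vee$, obtaining group schemes $\bE_1$ and $\bE_2$, and dualize the second pair of sequences. This writes $p=\V\circ\F$ as a composite
\[
    \bG\hookrightarrow\bE_1\twoheadrightarrow\bG^{(p)}\hookrightarrow\bE_2^\vee\twoheadrightarrow\bG.
\]
Up to shift, the cones of the first two maps have the form $\bB[\F]$, and the cones of the last two have the form $\bB[\F]^\vee$. By the octahedral axiom, $\ms T$ therefore contains the cone of $p^r\colon\bG\to\bG$ for every $r$.

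Since $X$ is quasi-compact, $\bG$ is killed by an integer $p^rm$ with $m$ prime to $p$. Hence $\bG=\bG[p^r]\oplus\bG[m]$. Multiplication by $p^r$ is zero on the first summand and invertible on the second. Its cone thus has $\bG[p^r]$ as a direct summand, so $\bG[p^r]\in\ms T$. The summand $\bG[m]$ is finite locally free and killed by an integer invertible on $X$. It is therefore \'etale, and lies in $\ms T$ by \ref{P:etale}(ii). So $\bG\in\ms T$, which is the assertion of the theorem.
\end{proof}

\section{Proper morphisms}\label{S:proper}

Projectivity was used only in \ref{P:Psi}. Theorem \ref{T:proper} therefore follows from the next proposition.

\begin{prop}\label{P:Psiproper}
For any proper $f$ and any smooth affine $\bB$ over $X$, every $\Psi^n$ is generically affine.
\end{prop}

\begin{pg}{\bf A cover built from local embeddings.}
Choose a finite affine open cover $X=\bigcup V_i$ and closed immersions $V_i\subset\bA:=\bA^N_S$. Let $T_i\subset\bA$ be the preimage of $V_i'\subset\bA'$ under $\F_{\bA/S}$. Put $U=\coprod V_i$ and $W=\coprod T_i$. Then $U\to\widetilde X$ and $W\to U'\to X'$ are fppf covers, and the inclusion $U\subset W$ lies over $\F_{X/S}$.

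Let $U_\bullet$ and $W_\bullet$ be the \v Cech nerves. Since $X$ is separated, $U_q$ and $W_q$ are closed subschemes of the affine scheme $W\times_S\cdots\times_SW$. Both map homeomorphically onto $U_q'$. Hence $U_q\subset W_q$ is defined by a nilpotent ideal $\ms J_q$. Let $u_q\colon U_q\to X$ be the projection of the Zariski nerve. For $k\geq1$ the sheaves
\[
    \ms M_k^q:=\F_X^*\ms L\otimes u_{q*}(\ms J_q^k/\ms J_q^{k+1})
\]
form a cosimplicial quasi-coherent $\ms O_X$-module, and so a complex $\ms M_k^\bullet$.
\end{pg}

\begin{lem}\label{L:local}
On each $V=V_i$, the complex $\ms M_k^\bullet$ is $\ms O_V$-linearly homotopy equivalent to a complex of coherent sheaves.
\end{lem}
\begin{proof}
Let $U_V\subset W_V$ be the parts of $U\subset W$ lying over $V$ and $V'$. These schemes are affine. The pair $(V\subset T_i)$ includes into the pair $(U_V\subset W_V)$ over $V\to V'$. We construct a map of pairs in the other direction.

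Lifting coordinates extends $U_V\to V\subset\bA$ to an $S$-morphism $g\colon W_V\to\bA$. We have $\F_{\bA/S}\circ g=g'\circ\F_{W_V/S}$. By the construction of $W$, the map $\F_{W_V/S}$ factors through $U_V'\subset W_V'$. It follows that $\F_{\bA/S}\circ g$ is the structure map $W_V\to V'\subset\bA'$. So $g$ is a morphism $W_V\to T_i$ over $V'$ which extends $U_V\to V$.

Any two maps $\alpha,\beta$ between covers of the same base induce homotopic maps of \v Cech nerves, by means of the morphisms
\[
    (w_0,\dots,w_q)\mapsto(\alpha w_0,\dots,\alpha w_s,\beta w_s,\dots,\beta w_q).
\]
For maps of pairs as above, these morphisms preserve the closed subschemes and restrict on them to morphisms over $V$. They therefore give $\ms O_V$-linear homotopies. Hence $\ms M_k^\bullet|_V$ is homotopy equivalent to the complex formed in the same way from $(V\subset T_i)$. The nerve of $V\to V$ is constant, so that complex has coherent terms.
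\end{proof}

\begin{proof}[Proof of \ref{P:Psiproper}]
Let $W_q^k\subset W_q$ be defined by $\ms J_q^k$, and let $K_k(A)$ be the complex with terms
\[
    K_k(A)^q=\ker\bigl(\bB(W^k_{q,A})\to\bB(U_{q,A})\bigr).
\]
Since $W_{q,A}$ is affine, \ref{P:rel}(a) and (d) give $\rH^m(W_{q,A},U_{q,A})=0$ for $m>0$. So by \ref{P:rel}(c) we have $\Psi^n(A)=\rH^n(K_k(A))$ as soon as $\ms J_q^k=0$ for all $q\leq n+1$. Moreover $K_1=0$, and $K_{k+1}(A)\to K_k(A)$ is surjective because $\bB$ is smooth. Let $Q_k(A)$ be its kernel. By \ref{R:serre} and induction on $k$, it suffices to show that $A\mapsto\rH^n(Q_k(A))$ is generically affine for all $k$ and $n$.

Fix $k$ and $n$, and shrink $S$ so that $W_q^k$ is flat over it for $q\leq n+1$. By the square-zero case of \ref{P:rel}(d), in these degrees $Q_k(A)$ agrees with the complex $\Gamma(X,\ms M_k^\bullet\otimes_RA)$. Each $\ms M_k^q\otimes_RA$ is the direct image of a quasi-coherent sheaf on the affine scheme $U_q$ under an affine morphism, so it has no higher cohomology. Thus $\rH^n(Q_k(A))$ is the degree $n$ abutment of the hypercohomology spectral sequence with
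\[
    E_2^{s,t}=\rH^s\bigl(X,\ms H^t(\ms M_k^\bullet\otimes_RA)\bigr).
\]

By \ref{L:local} the sheaf $\ms H^t(\ms M_k^\bullet)$ is coherent. For a given $t$, shrink $S$ so that the image and cokernel of the $t$th differential are flat over $R$ in each of the finitely many coherent complexes provided by \ref{L:local}. Homotopy equivalences survive tensoring with $A$, so
\[
    \ms H^t(\ms M_k^\bullet\otimes_RA)=\ms H^t(\ms M_k^\bullet)\otimes_RA
\]
for all $A$. By \ref{L:coh} every $E_2^{s,t}$ is generically affine, and \ref{R:serre} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4}
M.~Artin, A.~Grothendieck, and J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.

\bibitem{AMaz}
M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{10} (1977), 87--131.

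\bibitem{AM}
M.~Artin and J.~S.~Milne, \emph{Duality in the flat cohomology of curves}, Invent. Math. \textbf{35} (1976), 111--129.

\bibitem{Beg}
L.~B\'egueri, \emph{Dualit\'e sur un corps local \`a corps r\'esiduel alg\'ebriquement clos}, M\'em. Soc. Math. France (N.S.) \textbf{4} (1980/81).

\bibitem{BO}
D.~Bragg and M.~Olsson, \emph{Representability of cohomology of finite flat abelian group schemes}, arXiv:2107.11492. Numbering refers to the revised version.

\bibitem{BO2}
D.~Bragg and M.~Olsson, \emph{The structure of flat cohomology}, arXiv:2612.38038.

\bibitem{SGA3}
M.~Demazure and A.~Grothendieck, \emph{Sch\'emas en groupes (SGA 3), Tome I}, Lecture Notes in Math. 151, Springer, 1970.

\bibitem{GM}
Z.~Gardner and K.~Madapusi, \emph{An algebraicity conjecture of Drinfeld and the moduli of $p$-divisible groups}, arXiv:2412.10226.

\bibitem{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

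\bibitem{Brauer}
A.~Grothendieck, \emph{Le groupe de Brauer III}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{Crystals}
A.~Grothendieck, \emph{Crystals and the de Rham cohomology of schemes}, in Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 306--358.

\bibitem{MM}
K.~Madapusi and S.~Mondal, \emph{Perfect $F$-gauges and finite flat group schemes}, arXiv:2509.01573.

\bibitem{MO}
S.~Mondal and M.~Olsson, \emph{Height 1 group schemes and prismatic $F$-gauges}, arXiv:2604.16066.

\bibitem{TO}
J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{3} (1970), 1--21.

\end{thebibliography}

\end{document}
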